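\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nv}{Nv}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\KT}[1]{\mathcal{K}_{#1\text{-}\mathrm{Tate}}}
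\newcommand{\site}{\Spec R_{\mathrm{ch}}}
\newcommand{\dq}{/\!\!/}

\title{Tate central extensions in all dimensions\\ via $K$-theory and derived blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every commutative ring and every $n$, we identify the $K$-theory of $n$-Tate vector bundles with the $n$-fold classifying space of the sheaf of $K$-theory spaces. Sho Saito proved such a theorem for $n=1$, on the Nisnevich site of a noetherian ring of finite dimension. We use instead the topology generated by derived pullbacks of the two charts of the blown-up affine plane. This yields a classification of higher $K$-theory torsors and a universal Tate central extension in every dimension. We also prove that the usual topologies cannot serve: for $n\geq3$ and large $N$, the $n$-fold loop group of $\GL_N$ has no central extension by $B^{n-1}\Gm$ of non-zero level in the Zariski, Nisnevich, \'etale or fppf topology.
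\end{abstract}

\section{Introduction}

\subsection*{Background and aim}
The basic central extension of a loop group comes from the determinant gerbe of the Tate module $R((t))$. Beilinson and Drinfeld asked for an explanation of this gerbe in terms of algebraic $K$-theory (\cite{drinfeld}, 5.5), and Sho Saito \cite{saito} gave one. For $R$ noetherian of finite Krull dimension, he proved an equivalence
\[ B\cK\simeq\cK_{\mathrm{Tate}} \]
of sheaves on the small Nisnevich site of $R$, where $\cK$ and $\cK_{\mathrm{Tate}}$ are the $K$-theory spaces of vector bundles and of Tate vector bundles. Each Tate vector bundle thus has a $\cK$-torsor, on which its automorphisms act. He left the higher dimensional case, that of modules like $R((t_1))\cdots((t_n))$, to future work.

His proof has two inputs. One is his delooping theorem \cite{delooping}, which can be iterated. The other is Drinfeld's theorem that $K_{-1}$ vanishes Nisnevich locally (\cite{drinfeld}, Theorem 3.4), whose analogue for $K_{-2}$ is known to be false.

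Hennion \cite{hennion} extended the case $n=1$ to Tate complexes in derived geometry. Braunling, Groechenig and Wolfson \cite{index} compared Saito's torsor with the determinant gerbe and showed that the plus construction of $B\Aut R((t))$ deloops $K(R)$. Central extensions for $n=2$ were studied in \cite{ak,fz,oz,index}. For general $n$, the paper \cite{cc} uses maps from classifying spaces of loop groups to shifts of non-connective $K$-theory; see also \cite{heleodoro} and Remark \ref{sharp}. The result closest to a classification theorem for all $n$ is that of Kelly and Shuji Saito \cite{procdh}: on noetherian schemes of finite dimension, non-connective $K$-theory is the pro-cdh sheafification of connective $K$-theory. With \cite{delooping}, it implies a pro-cdh version of the desired equivalence over such schemes. That route does not extend to all rings, since classical pro-cdh descent fails for non-noetherian ones. Kelly, Saito and Tamme \cite{ksat} repair the descent statement by means of derived formal completions.

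This article has two aims. The first is to prove the classification theorem for all $n$ and all commutative rings. Our topology has finite coverings and involves neither formal completions nor Nisnevich coverings. It is the derived form of Kelly's \emph{chain topology} \cite{kelly}. Although $K$-theory is not a sheaf for Kelly's topology, it turns out to be one for the derived form. The second aim is to show that what fails in the classical topologies is more than the equivalence: from $n=3$ on, the expected central extension itself does not exist.

\subsection*{Summary of the results}
Let $R$ be any commutative ring. An \emph{animated} ring is a simplicial ring up to weak equivalence, and $\dq$ denotes the derived quotient. For an animated commutative ring $A$ and $a,b\in\pi_0A$, put
\[ A[b/a]=A[T]\dq(aT-b). \]

\begin{df}
The \emph{small derived chain site} $\site$ is the opposite of the $\infty$-category of animated commutative $R$-algebras of the form $R[T_1,\ldots,T_m]\dq(f_1,\ldots,f_m)$, $m\geq0$. Its topology is generated by the families
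\[ \{A\to A[b/a],\ A\to A[a/b]\},\qquad a,b\in\pi_0A, \]
and by the empty covering of the zero ring.
\end{df}

Every \'etale $R$-algebra is an object of this site, and for $b=1-a$ the family above is a Zariski covering. Our results on $\site$ hold, with the same proofs, for any essentially small full subcategory of animated $R$-algebras that contains $R$ and is closed under the operations $A\mapsto A[b/a]$.

For an associative ring $\Lambda$, let $\cE\Lambda$ be the ring of continuous endomorphisms of the right module $\Lambda((t))$. It consists of the matrices $(x_{ij})_{i,j\in\ZZ}$ with only finitely many non-zero entries in each quadrant $\{i\leq p,\ j\geq q\}$. This is an exact functor of the additive group of $\Lambda$. Applied degreewise, $\cE$ therefore preserves weak equivalences and acts on animated rings. Write $\cP(-)$ for finitely generated projective right modules.

\begin{df}
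An \emph{$n$-Tate vector bundle} over $A$ is an object of $\cP(\cE^nA)$. The free module of rank one is denoted by $V_n$. With $\KK$ denoting non-connective $K$-theory, we put
\[ \cK(A)=\Omega^\infty\KK(A),\qquad \KT{n}(A)=\Omega^\infty\KK(\cE^nA). \]
\end{df}

Over ordinary rings these are the usual $n$-Tate objects of countable type, and $V_n$ is $R((t_1))\cdots((t_n))$; see section 2. In particular $\KT{1}$ restricts on \'etale algebras to Saito's $\cK_{\mathrm{Tate}}$. Our main theorem is the following.

\begin{thm}\label{main}
Let $R$ be any commutative ring.
\begin{enumerate}
\item On $\site$, the presheaf $\KK$ is a sheaf of spectra, and it is the sheafification of connective $K$-theory.
\item For every $n\geq1$, the presheaves $\cK$ and $\KT{n}$ are sheaves, and there is a canonical equivalence of infinite loop objects
\[ B^n\cK\simeq\KT{n} \]
in the $\infty$-topos of sheaves of spaces on $\site$.
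\end{enumerate}
\end{thm}

No hypercompletion is taken here.

\begin{cor}\label{torsors}
Let $n\geq1$. The $\infty$-groupoid of $B^{n-1}\cK$-torsors over $\Spec R$ is equivalent to $\KT{n}(R)$, and its set of components is $K_{-n}(R)$. In particular an $n$-Tate vector bundle $M$ over $R$ defines a torsor $\mathfrak{D}_M$. Moreover:
\begin{enumerate}
\item every $B^{n-1}\cK$-torsor over $\Spec R$ is equivalent to some $\mathfrak{D}_M$;
\item $\mathfrak{D}_M\simeq\mathfrak{D}_{M'}$ if and only if $M\oplus V_n\cong M'\oplus V_n$;
\item $M\oplus V_n$ is locally isomorphic to $V_n$.
\end{enumerate}
\end{cor}

For $n=1$ and $R$ as in \cite{saito}, we thus find the same $\infty$-groupoid of torsors as Saito does. The three numbered assertions are higher analogues of results in section 3 of \cite{drinfeld}.

We measure central extensions of loop groups by a higher commutator. Fix $n\geq1$ and put
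\[ A[\mathbf{t}^{\pm}]=A[t_1^{\pm1},\ldots,t_n^{\pm1}],\qquad G_N(A)=\GL_N(A[\mathbf{t}^{\pm}]). \]
Multiplication operators give a ring map $A[\mathbf{t}^{\pm}]\to\cE^nA$, hence a map $G_N\to\Aut(V_n^{\oplus N})$. Let $A$ be an ordinary ring and $u\in A^\times$, and write $(a_0,\ldots,a_n)=(u,t_1,\ldots,t_n)$. Consider the commuting diagonal matrices
\begin{equation}\label{matrices}
g_i=\operatorname{diag}\bigl(a_i^{\epsilon_i}\bigr)_\epsilon\in G_{2^n}(A)\qquad(0\leq i\leq n),
\end{equation}
where $\epsilon$ runs over the elements of $\{\pm1\}^{n+1}$ with $\epsilon_0\cdots\epsilon_n=1$. They define a map from the torus $B\ZZ^{n+1}$ to $BG_N(A)$ for $N\geq2^n$. Let $\theta(u)\in H_{n+1}(G_N(A),\ZZ)$ be the image of the fundamental class.

In any topology for which $\Gm$ is a sheaf, a central extension of $G_N$ by $B^{n-1}\Gm$ is classified by a map $c:BG_N\to B^{n+1}\Gm$. Such a map induces $c_*:H_{n+1}(G_N(A),\ZZ)\to A^\times$. We say that $c$ has \emph{level} $d$ if $c_*\theta(u)=u^d$ for all ordinary $A$ in the site and all $u$. For $n=1$, the unit $c_*\theta(u)$ is the commutator of lifts of $\operatorname{diag}(u,u^{-1})$ and $\operatorname{diag}(t,t^{-1})$, so $d$ is, up to sign, twice the usual level on $\mathrm{SL}_2$.

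\begin{thm}\label{extension}
Let $n\geq1$, and work on $\site$.
\begin{enumerate}
\item For every $n$-Tate vector bundle $M$, the sheaf $\Aut M$ acts canonically on the torsor $\mathfrak{D}_M$.
\item Let $\GL(V_n)=\varinjlim_N\Aut(V_n^{\oplus N})$. There is a canonical map $B\GL(V_n)\to B^n\cK$, and it is universal: for every sheaf of spectra $\mathbb{E}$ it induces an equivalence
\[ \Map(B^n\cK,\Omega^\infty\mathbb{E})\simeq\Map(B\GL(V_n),\Omega^\infty\mathbb{E}). \]
\item The square of the determinant induces a map $B^n\cK\to B^{n+1}\Gm$ whose pullback to $BG_N$ has level $\pm2^{n+1}$ for every $N\geq2^n$.
\end{enumerate}
\end{thm}

Given Theorem \ref{main}, part 1 follows by Saito's argument, and part 2 is a higher form, for the stabilized group, of the plus construction theorem of \cite{index}. Part 3 should be compared with our last result.

\begin{thm}\label{nogo}
Let $k$ be a field. Give the category of affine $k$-schemes of finite type the Zariski, Nisnevich, \'etale or fppf topology, and form sheafifications and classifying objects in that topology.
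\begin{enumerate}
\item Let $n\geq2$. Every pointed map $\KT{n}\to B^n\ZZ$ induces zero on $\pi_n\KT{n}(k)=K_0(k)$. In particular, the canonical map from $B^n\cK$ to the sheafification of $\KT{n}$ has no left inverse.
\item Let $n\geq3$. There is an integer $N_0\geq2^n$ such that, for all $N\geq N_0$, every map $BG_N\to B^{n+1}\Gm$ has level $0$.
\end{enumerate}
\end{thm}

\begin{remark}\label{sharp}
\begin{enumerate}
\item Part 2 applies by restriction to the groups $\GL_N(A((t_1))\cdots((t_n)))$ and $\Aut(V_n^{\oplus N})$. We have no explicit bound for $N_0$.
\item Both bounds on $n$ are sharp. By Drinfeld's theorem, $B^n\cK$ is the Nisnevich sheafification of $\KT{n}$ for $n=1$, and of its presheaf of base-point components for $n=2$. The construction of Theorem \ref{extension} then gives Nisnevich extensions of non-zero level for $n\leq2$.
\item Heleodoro \cite{heleodoro} states, for every $n$, a determinant map from $n$-Tate objects to an $n$-fold delooping of graded line bundles. We do not use this statement. Theorem \ref{nogo} limits how it can be read: if $n\geq3$ and the delooping is formed in one of the four topologies above, the square of any such map has level $0$ on $G_N$ for large $N$.
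\item Derived quotients are essential in Theorem \ref{main}. With ordinary quotients, the covering of $k[x,y]/(x^2,y^2)$ given by the pair $x,y$ factors through the closed subscheme $xy=0$. Every sheaf then inverts this closed immersion, whereas $K_1$ does not, because of the unit $1+xy$.
\end{enumerate}
\end{remark}

\subsection*{Organization and conventions}
Section 2 states the results that we quote. Section 3 contains the proofs, in the order of the statements above. We use the terminology of \cite{htt}. We write $\Omega^\infty_0$ for the base-point component of $\Omega^\infty$, and regard complexes of abelian groups as spectra. Presheaves of groups, such as $\Aut M$, are tacitly sheafified when regarded as objects of an $\infty$-topos.

\section{Recollection on sheaves, Tate objects and $K$-theory}

Sheafification $a$ on a small $\infty$-site preserves colimits and finite limits (\cite{htt}, 6.2.2.7). It therefore commutes with bar constructions, so that
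\begin{equation}\label{bar}
B^n(a\,\Omega^\infty P)\simeq a\,\Omega^\infty\Sigma^nP
\end{equation}
for every presheaf $P$ of connective spectra. By left exactness, a presheaf of spectra $P$ is sheafified by sheafifying each of the presheaves $\Omega^\infty\Sigma^mP$.

\begin{thm}[\cite{nss}, section 3]\label{nss}
Let $G$ be a group object of an $\infty$-topos. Pullback of $\ast\to BG$ identifies $\Map(X,BG)$ with the $\infty$-groupoid of $G$-torsors over $X$. An action of $G$ on an object $P$ amounts to a fiber sequence $P\to X\to BG$.
\end{thm}

For an ordinary ring $\Lambda$, the idempotent completion of Beilinson's category of Tate objects in $\cP(\Lambda)$ is split exact, and each of its objects is a summand of $\Lambda((t))$; see \cite{tateobjects}, section 5, and \cite{ideals}. It is thus equivalent to $\cP(\cE\Lambda)$. By iteration, $\cP(\cE^nR)$ is the category of $n$-Tate objects of countable type in $\cP(R)$. This comparison justifies our terminology and is not used in the proofs.

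The functor $\KK$ on small stable $\infty$-categories is unchanged by idempotent completion, commutes with filtered colimits, and sends Verdier sequences to fiber sequences (\cite{bgt}, section 9). For a ring or scheme, $\KK$ means $\KK(\Perf(-))$. We need the following further facts.

\begin{thm}\label{facts}
\begin{enumerate}
\item {\rm(\cite{bgt}, section 9.)} For an animated associative ring $\Lambda$, the space $\Omega^\infty\KK(\Lambda)$ is the group completion of the $\infty$-groupoid $\cP(\Lambda)^\simeq$, and the natural map $B\GL(\Lambda)\to\Omega_0^\infty\KK(\Lambda)$ is an isomorphism on integral homology.
\item {\rm(\cite{bgt}, Theorem 9.53; \cite{weibel}, Chapters II and III.)} For $i\leq0$ we have $K_i(\Lambda)=K_i(\pi_0\Lambda)$, and $K_i(C)=K_i(C_{\mathrm{red}})$ for an ordinary commutative ring $C$.
\item {\rm(\cite{km}, Theorem 1.3.)} The negative $K$-groups of a valuation ring vanish.
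\item {\rm(\cite{cmnn}, Appendix A.)} $\KK$ satisfies Zariski descent on quasi-compact, quasi-separated derived schemes.
\item {\rm(\cite{kst}, Theorem A.)} Let $\widetilde{Y}\to Y$ be a proper morphism of noetherian schemes which is an isomorphism outside a closed subscheme $Z\subset Y$. Let $Z_r$ be defined by the $r$-th power of the ideal of $Z$, and put $\widetilde{Z}_r=Z_r\times_Y\widetilde{Y}$. For each $i\in\ZZ$ the sequence of pro-groups
\[ K_i(Y)\to\{K_i(Z_r)\}_r\oplus K_i(\widetilde{Y})\to\{K_i(\widetilde{Z}_r)\}_r \]
is exact.
\end{enumerate}
\end{thm}

Part 5, and the following facts on \'etale cohomology, are used only for Theorem \ref{nogo}.

\begin{thm}[\cite{brauer}, II.1.4 and III.11.7; \cite{deninger}, section 2]\label{etale}
If $W$ is regular and noetherian, then $H^i_{\mathrm{et}}(W,\ZZ)$ is torsion for $i\geq1$ and $H^i_{\mathrm{et}}(W,\Gm)$ is torsion for $i\geq2$. On any scheme, the fppf cohomology of $\ZZ$ and of $\Gm$ agrees with the \'etale cohomology.
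\end{thm}

\section{Proofs}

We begin with descent. The splitting used in the next proof is the easy part of Thomason's blow-up formula \cite{thomason}, in its derived form \cite{kst,khan}. Deducing descent from a transfer is a familiar device; compare \cite{cmnn}.

\begin{lemma}\label{descent}
The presheaves $\KK$ and $\Gm$ are sheaves on $\site$.
\end{lemma}
\begin{proof}
Let $F$ be a presheaf. For a sieve $S$ on an object $X$, write $F(S)$ for the limit of $F$ over $S$. Call $S$ \emph{good} if $F(X')\to F(S\times_XX')$ is an equivalence for all $X'\to X$.

The good sieves form a topology. They contain the maximal sieves and are stable under pullback. Suppose that $S$ is good and that a sieve $S'$ has good pullback to each member of $S$. Taking limits over the members of $S$ and of $S'$, respectively, shows that $F(S)\to F(S\cap S')$ and $F(S')\to F(S\cap S')$ are equivalences. Hence so is $F(X)\to F(S')$, and the same argument applies after any pullback.

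It therefore suffices to show that the generating sieves are good. The zero ring causes no difficulty. The sieve $S$ generated by $A[b/a]$ and $A[a/b]$ consists of the maps $A\to A'$ such that one of $a,b$ divides the other in $\pi_0A'$. Its pullbacks are sieves of the same kind, so we need only prove $F(A)\simeq F(S)$.

Let $p:\mathbb{B}\to\mathbb{A}^2=\Spec\ZZ[x,y]$ be the blow-up of the origin. Choose a map $\ZZ[x,y]\to A$ representing $(a,b)$, and for $A\to A'$ let $\mathbb{B}_{A'}$ be the derived base change. The standard charts of $\mathbb{B}_A$ and their intersection are the spectra of
\[ A_1=A[b/a],\qquad A_2=A[a/b],\qquad A_{12}=A_1[1/T]. \]
All three belong to $S$. For $C$ among them, $A'\otimes_AC$ lies in the site whenever $A'$ does. The presheaf $F_C(A')=F(A'\otimes_AC)$ on the site over $A$ satisfies $F_C(A)\simeq F_C(S)$, because the pullback of $S$ to $C$ is the maximal sieve. So the presheaf
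\[ F'=F_{A_1}\times_{F_{A_{12}}}F_{A_2} \]
satisfies $F'(A)\simeq F'(S)$, and so does any retract of it.

Take $F=\KK$. By Zariski descent $F'(A')=\KK(\mathbb{B}_{A'})$. The functor $Rp_*$ preserves perfect complexes, since $p$ is a proper map of regular schemes. It is $\Perf(\mathbb{A}^2)$-linear by the projection formula, and $Rp_*\mathcal{O}=\mathcal{O}$. Thus $p^*$ exhibits $\Perf(\mathbb{A}^2)$ as a retract of $\Perf(\mathbb{B})$ in $\Perf(\mathbb{A}^2)$-modules. We have
\[ \Perf(\mathbb{B}_{A'})\simeq\Perf(\mathbb{B})\otimes_{\Perf(\mathbb{A}^2)}\Perf(A') \]
by \cite{bfn}, Theorem 1.2. Hence $\Perf(A')$ is a retract of $\Perf(\mathbb{B}_{A'})$, functorially in $A'$. So $\KK$ is a retract of $F'$, as required.

For the presheaf of spectra $F(A')=A'$ we have $F'(A')=R\Gamma(\mathbb{B}_{A'},\mathcal{O})=A'$, so it too is a sheaf. Finally, $\Gm(A')$ is the fiber over $1$ of the multiplication $\Omega^\infty A'\times\Omega^\infty A'\to\Omega^\infty A'$.
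\end{proof}

A \emph{chain ring} is a commutative ring, possibly zero, in which one of any two elements divides the other. The next lemma adapts to our site Kelly's observation \cite{kelly} that these are the local rings of the chain topology.

\begin{lemma}\label{vanishing}
Let $H$ be a functor from commutative rings to abelian groups which commutes with filtered colimits and vanishes on chain rings. Then $A\mapsto H(\pi_0A)$ has zero sheafification on $\site$. In particular this is so for the presheaves $K_{-i}$, $i\geq1$, and for the Picard group.
\end{lemma}
\begin{proof}
Let $\alpha\in H(\pi_0A)$. Call $A\to A'$ \emph{bad} if the image of $\alpha$ over $A'$ does not vanish on any covering sieve. If $A'$ is bad and $a,b\in\pi_0A'$, then at least one of $A'[b/a]$ and $A'[a/b]$ is bad.

Suppose that $A_0=A$ is bad. Choose a countable subring $C_0\subset\pi_0A_0$ and a lift $\alpha_0\in H(C_0)$ of $\alpha$. We construct bad algebras $A_m$ and countable subrings $C_m\subset\pi_0A_m$ inductively. At step $m$, select a pair $a,b\in C_m$. Let $A_{m+1}$ be a bad algebra among $A_m[b/a]$ and $A_m[a/b]$, and let $C_{m+1}$ be generated by the image of $C_m$ and the new variable $T$. One of $a,b$ then divides the other in $C_{m+1}$.

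By a diagonal enumeration we can arrange that, for each $l$, the image of every pair in $C_l$ is selected at some step. Then $\varinjlim C_m$ is a chain ring. Hence $\alpha_0$ vanishes in some $H(C_m)$, and $\alpha$ vanishes in $H(\pi_0A_m)$. This contradicts the badness of $A_m$.

A non-zero chain ring is local, so its Picard group vanishes. Its reduction is a domain, since $ab=0$ and $a\mid b$ imply $b^2=0$, and is therefore a valuation ring. The assertion on $K_{-i}$ now follows from parts 2 and 3 of Theorem \ref{facts}.
\end{proof}

For ordinary rings the following lemma is a case of Saito's theorem \cite{delooping}, and Hennion \cite{hennion} proved a version for stable $\infty$-categories. We give their argument in the form that our definition requires.

\begin{lemma}\label{deloop}
For animated associative rings $\Lambda$ there is a natural equivalence $\KK(\cE\Lambda)\simeq\Sigma\KK(\Lambda)$. If $\Lambda$ is an ordinary commutative ring, the composite
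\[ \partial:K_{i+1}(\Lambda[t^{\pm1}])\to K_{i+1}(\cE\Lambda)\cong K_i(\Lambda) \]
satisfies $\partial(x\cdot\{t\})=\pm x$ for $x\in K_i(\Lambda)$, with a sign depending only on $i$.
\end{lemma}
\begin{proof}
Represent $\Lambda$ by a simplicial ring and put $E=\cE\Lambda$. Let $e^+$, $e^-$ and $e_m$ be the diagonal idempotents supported on $i\geq0$, on $i<0$ and on $-m\leq i<0$. Put $L=e^+E$, $D=e^-E$ and $D_m=e_mE$. Let $\cC^+$, $\cC^-$ and $\cC^0$ be the thick subcategories of $\cC=\Perf(E)$ generated by $L$, $D$ and $D_1$. Matrix units show that $D_m\cong D_1^{\oplus m}$ and that $D_1$ is a summand of both $L$ and $D$. Since $e_1Ee_1=\Lambda$, we have $\cC^0\simeq\Perf(\Lambda)$.

The endomorphism rings of $L$ and $D$ are, degreewise, the rings of row-finite and of column-finite $\mathbb{N}\times\mathbb{N}$ matrices. A bijection $\mathbb{N}^2\cong\mathbb{N}$ gives each of them the endomorphism $\sigma(x)=\operatorname{diag}(x,x,\ldots)$. A bijection of index sets, independent of $x$, conjugates $\operatorname{diag}(x,\sigma(x))$ into $\sigma(x)$. Thus $\mathrm{id}\oplus\sigma^*\simeq\sigma^*$ on $\cC^\pm$, and $\KK(\cC^\pm)=0$.

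Every matrix in $e^-Ee^+$ is finite, so $e^-Ee^+=\varinjlim e_mEe^+$. In other words, the cofiber $D'$ of $\varinjlim D_m\to D$ in $E$-modules is right orthogonal to $L$. It is then right orthogonal to $\cC^+$ and to $\cC^0$. As $\varinjlim D_m$ lies in $\operatorname{Ind}\cC^0$, the module $D'$ is the localization of $D$ away from either subcategory. The endomorphism spectrum of $D$ in each of $\cC^-/\cC^0$ and $\cC/\cC^+$ is therefore the spectrum of maps $D\to D'$. Since $D$ generates both quotients, $\cC^-/\cC^0\to\cC/\cC^+$ is an equivalence after idempotent completion. We obtain
\[ \KK(\cC)\simeq\KK(\cC/\cC^+)\simeq\KK(\cC^-/\cC^0)\simeq\Sigma\KK(\cC^0), \]
naturally in $\Lambda$.

If $\Lambda$ is commutative, all these categories and functors are $\Perf(\Lambda)$-linear, so $\partial$ is $K_*(\Lambda)$-linear. In $\cC/\cC^+$ the automorphism $t$ of $E$ becomes $e^-te^-:D\to D$, a split surjection with kernel $D_1$. Hence $\partial\{t\}=\pm[D_1]=\pm1$.
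\end{proof}

\noindent{\bf Proof of Theorem \ref{main} and Corollary \ref{torsors}.}
By Lemma \ref{descent}, $\KK$ is a sheaf. The presheaf $\Omega^\infty\Sigma^m\tau_{<0}\KK$ has a finite Postnikov tower, whose layers are Eilenberg--MacLane presheaves on $K_{-1},\ldots,K_{-m}$. By Lemma \ref{vanishing} and \eqref{bar}, every layer has contractible sheafification. By left exactness so does $\Omega^\infty\Sigma^m\tau_{<0}\KK$. As $m$ is arbitrary, $a\,\tau_{<0}\KK=0$, and thus $a\,\tau_{\geq0}\KK\simeq\KK$. This is part 1. By \eqref{bar} and Lemma \ref{deloop},
\[ B^n\cK\simeq a\,\Omega^\infty\Sigma^n\tau_{\geq0}\KK\simeq\Omega^\infty\Sigma^n\KK\simeq\KT{n}, \]
the last equivalence being one of presheaves. This is part 2.

The description of the $\infty$-groupoid of torsors follows from Theorem \ref{nss}. We let $\mathfrak{D}_M$ be the torsor classified by the point $[M]$ of $\KT{n}(R)$.

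Separating even and odd powers of $t_n$ gives $V_n\cong V_n\oplus V_n$. Hence $[V_n]=0$ in $K_0(\cE^nR)$, and every $M$ has a complement $M''$ in $V_n$, for which $[M'']=-[M]$. Every class is therefore the class of a bundle, which proves assertion 1. Two projective modules have the same class if and only if they become isomorphic after adding some $V_n^{\oplus r}$, $r\geq1$. Since $V_n^{\oplus r}\cong V_n$, this proves assertion 2. The same criterion holds over each $A$ in the site, by part 1 of Theorem \ref{facts}. As $[M]\in K_{-n}(R)$ vanishes locally, assertion 3 follows. \qed

\medskip
The matrices \eqref{matrices} were chosen for the following property.

\begin{lemma}\label{torus}
Let $A$ be an ordinary commutative ring and $u\in A^\times$. The map
\[ B\ZZ^{n+1}\to B\GL(A[\mathbf{t}^\pm])\to\Omega^\infty_0\KK(A[\mathbf{t}^\pm]) \]
defined by \eqref{matrices} is homotopic to the collapse $B\ZZ^{n+1}\to S^{n+1}$ followed by a representative of $2^n\{u,t_1,\ldots,t_n\}\in K_{n+1}(A[\mathbf{t}^\pm])$.
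\end{lemma}
\begin{proof}
We compute in the ring of homotopy classes of maps $(S^1)^{n+1}\to\Omega^\infty\KK(A[\mathbf{t}^\pm])$. Direct sums and tensor products of representations of $\ZZ^{n+1}$ give sums and products in this ring. The character sending the $i$-th generator to $a_i$ and the others to $1$ has class $1+x_i$, where $x_i$ is the pullback of $\{a_i\}\in K_1$ from the $i$-th circle. The diagonal $S^1\to S^1\wedge S^1$ is null, so $x_i^2=0$ and the inverse character has class $1-x_i$. The class of our map is thus
\[ \sum_\epsilon\prod_{i=0}^n(1+\epsilon_ix_i)-2^n=2^nx_0\cdots x_n. \]
Here we used that $\sum_\epsilon\prod_{i\in J}\epsilon_i$ is $2^n$ if $J$ is empty or all of $\{0,\ldots,n\}$, and is $0$ otherwise. The product $x_0\cdots x_n$ is the pullback of $\{a_0,\ldots,a_n\}$ from the smash product of the circles.
\end{proof}

\noindent{\bf Proof of Theorem \ref{extension}.}
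The natural maps $B\Aut(M_A)\to\cP(\cE^nA)^\simeq\to\KT{n}(A)$ give a map $B\Aut M\to B^n\cK$ whose value at the base point is $[M]$. It classifies a torsor over $B\Aut M$ with fiber $\mathfrak{D}_M$. By Theorem \ref{nss} this is the action in part 1.

By part 1 of Theorem \ref{facts}, the map of presheaves $B\GL(\cE^nA)\to\Omega^\infty_0\KK(\cE^nA)$ induces an equivalence of suspension spectra for each $A$. The two presheaves thus have the same maps to $\Omega^\infty\mathbb{E}$. The first has sheafification $B\GL(V_n)$. The second has sheafification $\KT{n}$, since $K_{-n}$ vanishes locally. This proves part 2.

The morphism $P\mapsto(\det P)^{\otimes2}$ from the stack $\coprod_rB\GL_r$ of vector bundles to the stack of line bundles is symmetric monoidal, since squaring removes the sign in the symmetry. These stacks are smooth over $\ZZ$, so their products are also derived products, and the morphism extends, with its symmetric monoidal structure, to points with values in animated rings (compare \cite{stv}). Group completion gives a map of presheaves of infinite loop spaces $\cK\to\Pic$, where $\Pic(A)$ is the $\infty$-groupoid of line bundles. The sheafification of $\Pic$ is $B\Gm$ by Lemmas \ref{descent} and \ref{vanishing}. Applying $B^n$, we get $B^n\cK\to B^{n+1}\Gm$.

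Let $A$ be ordinary. On $\pi_{n+1}$ of sections over $A$, this map sends $\{u\}\in K_1(A)$ to $u^2$. By $n$ applications of Lemma \ref{deloop} and naturality, the image of $\{u,t_1,\ldots,t_n\}$ in $K_{n+1}(\cE^nA)\cong K_1(A)$ is $\pm\{u\}$. Lemma \ref{torus} now gives $c_*\theta(u)=u^{\pm2^{n+1}}$ for the pullback $c$ to $BG_N$. \qed

\medskip
We turn to Theorem \ref{nogo}. From now on all rings are ordinary, and all schemes are separated and of finite type over $k$. The idea is to embed an algebraic model $Z$ of a sphere in a variety $Y$ so that the fundamental class of $Z$ extends to $Y$ in $K$-theory, but not in \'etale cohomology.

Fix $j\geq2$ and let $I=\{0,\ldots,j,\infty\}$. On $\mathbb{A}^{j+1}$, with coordinates $x_0,\ldots,x_j$, put $x_\infty=1-x_0-\cdots-x_j$. Let
\[ Z=\{x_0\cdots x_j\,x_\infty=0\}\subset\mathbb{A}^{j+1} \]
be the boundary of the algebraic simplex. The following construction combines Jouanolou's affine bundle trick with the method of producing singularities by contracting a prescribed exceptional set, as in \cite{kollar}.

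\begin{lemma}\label{variety}
There are an affine scheme $Y$ containing $Z$ as a closed subscheme, a smooth scheme $\widetilde{Y}$, and a proper map $f:\widetilde{Y}\to Y$ which is an isomorphism outside the point $0\in Z$, such that the reduced preimage of $Z$ is
\[ \widetilde{Z}=\{(x,[y])\in\operatorname{Bl}_0\mathbb{A}^{j+1}\subset\mathbb{A}^{j+1}\times\mathbb{P}^j:\ y_0\cdots y_j\,x_\infty=0\}, \]
with $f(x,[y])=x$.
\end{lemma}
\begin{proof}
The total space of $\mathcal{O}(-1)^{\oplus(j+2)}$ over $\mathbb{P}^j$ parametrizes a point $[y]$ together with vectors $x=sy$ and $w_i=s_iy$, $0\leq i\leq j$, on the corresponding line. Forgetting $[y]$ gives a proper map $\pi$ to $(\mathbb{A}^{j+1})^{j+2}$, which is a closed immersion over the complement of the origin. Define $\widetilde{Y}$ in this total space by
\[ y_0\cdots y_j\,\bigl(1-s(y_0+\cdots+y_j)\bigr)=\sum_{i=0}^js_i\,y_i^{j+2}. \]
This makes sense, as both sides have weight $j+1$ when $y$ has weight $1$ and $s,s_i$ have weight $-1$. On the chart $y_i=1$ the equation can be solved for $s_i$. So $\widetilde{Y}$ is covered by affine spaces and is smooth.

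Let $Y=\pi(\widetilde{Y})$ with its reduced structure, and let $f$ be the restriction of $\pi$. It is proper, and an isomorphism outside the origin. The locus $w_0=\cdots=w_j=0$ in $\widetilde{Y}$ is $\widetilde{Z}$, and the image of $\widetilde{Z}$ is $Z$. Hence $Z$ is the reduced locus $w_0=\cdots=w_j=0$ in $Y$, and its reduced preimage is $\widetilde{Z}$.
\end{proof}

Let $F$ be a Zariski sheaf of pointed spaces, or of spectra. For an open covering $\cU=(U_i)_{i\in I}$ of a scheme $W$, write $U_J=\bigcap_{i\in J}U_i$. Let $\Nv(\cU)$ be the subcomplex of the simplex $\Delta^I$ whose faces are the non-empty $J$ with $U_J\neq\emptyset$. Then $F(W)$ is the limit of the $F(U_J)$ over these faces, so the maps $F(k)\to F(U_J)$ give a map
\[ \nu_{\cU}:F(k)^{\Nv(\cU)}\to F(W). \]
It is functorial for morphisms $(W',\cU')\to(W,\cU)$ carrying each $U_i'$ into $U_i$; for these, $\Nv(\cU')\subset\Nv(\cU)$.

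The covering of $Z$ by the sets $\{x_i\neq0\}$, $i\in I$, has nerve $\partial\Delta^I\cong S^j$. It therefore gives a map
\[ \nu:\pi_jF(k)\to\pi_0F(Z). \]
Call $\gamma\in\pi_jF(k)$ \emph{extendable} if $\nu(\gamma)$ lies in the image of $\pi_0F(Y)$. This notion involves only the values of $F$ on affine schemes, and pointed maps of sheaves preserve extendable elements.

\begin{lemma}\label{Kextends}
For $F=\Omega^\infty\Sigma^2\KK$, every element of $\pi_jF(k)$ is extendable.
\end{lemma}
\begin{proof}
Let $\gamma\in\pi_jF(k)$, and use the notation of part 5 of Theorem \ref{facts}. The thickening $Z_r$ has the same open sets as $Z$. The same covering thus defines a class $\gamma_r\in K_{-2}(Z_r)$ restricting to $\nu(\gamma)$. We claim that $\gamma_r$ vanishes on $\widetilde{Z}_r$, whose underlying space is $\widetilde{Z}$. Consider three coverings of $\widetilde{Z}_r$:
\[
\begin{array}{lll}
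\cU: & U_i=\{x_i\neq0\}\quad(0\leq i\leq j), & U_\infty=\{x_\infty\neq0\};\\
\cU': & U'_i=\{y_i\neq0\}\quad(0\leq i\leq j), & U'_\infty=\{x_\infty\neq0\};\\
\cU'': & U''_i=\{y_i\neq0\}\quad(0\leq i\leq j), & U''_\infty=\emptyset.
\end{array}
\]
We have $U_i\subset U_i'\supset U_i''$ for all $i\in I$. The equation of $\widetilde{Z}$ shows that $\Nv(\cU')\subset\partial\Delta^I$. By functoriality, the three coverings define homotopic maps $F(k)^{\partial\Delta^I}\to F(\widetilde{Z}_r)$. The first sends $\gamma$ to the pullback of $\gamma_r$. The third factors through restriction to the face $\Delta^{\{0,\ldots,j\}}$, on which $\gamma$ is null-homotopic. This proves the claim.

Exactness of the sequence of pro-groups provides an $r$ such that every element of the kernel of $K_{-2}(Z_r)\oplus K_{-2}(\widetilde{Y})\to K_{-2}(\widetilde{Z}_r)$ has its image in $K_{-2}(Z)\oplus K_{-2}(\widetilde{Y})$ coming from $K_{-2}(Y)$. Apply this to $(\gamma_r,0)$.
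\end{proof}

\begin{lemma}\label{Hdoesnot}
Let $(\cG,j)$ be $(\ZZ,2)$ or $(\Gm,3)$, and let $F=B^j\cG$ in the \'etale topology. Every extendable element of $\pi_jF(k)=\cG(k)$ is torsion.
\end{lemma}
\begin{proof}
Put $\Gamma(W)=R\Gamma_{\mathrm{et}}(W,\cG)\otimes\QQ$. It suffices to show that $H^j\Gamma(Y)=0$ and that $\nu:\cG(k)\otimes\QQ\to H^j\Gamma(Z)$ is injective.

Let $Q$ be the cone of $\cG\otimes\QQ\to(Rf_*\cG)\otimes\QQ$ on the small \'etale site of $Y$. Its cohomology sheaves are supported at the point $0$. They vanish in degrees greater than $j-2$, by Theorem \ref{etale} applied to schemes \'etale over $\widetilde{Y}$. Since Galois cohomology of $\QQ$-vector spaces vanishes in positive degrees, $H^{j-1}(Y,Q)=0$. Hence $H^j\Gamma(Y)$ injects into $H^j\Gamma(\widetilde{Y})$, which is zero by Theorem \ref{etale}.

For $\emptyset\neq J\subsetneq I$, let $Z^J\subset Z$ be the affine space defined by $x_i=0$ for $i\notin J$. The induced covering of $Z^J$ has nerve $\Delta^J$. By functoriality, the composite
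\[ \Gamma(k)^{\partial\Delta^I}\to\Gamma(Z)\to\varprojlim_J\Gamma(Z^J) \]
is the limit over $J$ of the maps $\Gamma(k)\simeq\Gamma(k)^{\Delta^J}\to\Gamma(Z^J)$; here we use that $\partial\Delta^I$ is the homotopy colimit of its faces. Each of these maps is an equivalence. Indeed, an affine space is connected, has only constant units and has trivial Picard group, and the remaining cohomology groups are torsion. So $\Gamma(k)^{\partial\Delta^I}\to\Gamma(Z)$ is split injective. On $H^j$ it is the map $\nu$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{nogo}.}
The objects $B^m\ZZ$ and $B^m\Gm$ for each of the four topologies map to their fppf versions, by the identity on $\pi_m$. The fppf versions agree with the \'etale ones by Theorem \ref{etale}. So we may form the targets in the \'etale topology, and regard the sources as presheaves.

Let $n\geq2$ and let $\KT{n}\to B^n\ZZ$ be a pointed map. Looping $n-2$ times and using Lemma \ref{deloop}, we get a pointed map $\Omega^\infty\Sigma^2\KK\to B^2\ZZ$. By Lemma \ref{Kextends} with $j=2$, the image of $1\in K_0(k)$ is extendable. By Lemma \ref{Hdoesnot} it is zero. A left inverse of the canonical map, followed by $B^n$ of the rank $\cK\to\ZZ$, would send $1$ to $1$. This proves part 1.

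Now let $n\geq3$, $N\geq2^n$, and $c:BG_N\to B^{n+1}\Gm$. By Yoneda's lemma the natural map $u\mapsto c_*\theta(u)$ has the form $u\mapsto\lambda u^d$ with $\lambda\in k^\times$. For $u=1$ the map from $B\ZZ^{n+1}$ factors through an $n$-dimensional torus, so $\theta(1)=0$ and $\lambda=1$. Thus $c$ has a level $d$.

Both $BG_N$ and \'etale cohomology of $\Gm$ commute with filtered colimits of rings. So $c$ extends to all $k$-algebras, and then restricts to a map of the same level over any extension field. Replacing $k$ by a rational function field, we may assume that there is an element $u\in k^\times$ of infinite order. Fix it, and take $j=3$.

Write $\widetilde{C}$ for reduced integral chains. For $2^n\leq N\leq\infty$, let $F_N$ be the Zariski sheafification of
\[ A\mapsto\Omega^{n-2}\Omega^\infty\widetilde{C}(BG_N(A)), \]
where $G_\infty=\varinjlim G_N$. On affine schemes the Zariski sheaf condition is expressed by finite limits, so $F_\infty(A)=\varinjlim F_N(A)$. The class $\theta(u)$ gives compatible elements $\theta_N\in\pi_3F_N(k)$.

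Multiplication by $\{t_1,\ldots,t_n\}\in K_n(\ZZ[\mathbf{t}^\pm])$, followed by the Hurewicz map, gives natural pointed maps
\begin{align*}
\Omega^\infty\Sigma^2\KK(A)&\to\Omega^{n-2}\Omega^\infty\KK(A[\mathbf{t}^\pm])=\Omega^{n-2}\Omega_0^\infty\KK(A[\mathbf{t}^\pm])\\
&\to\Omega^{n-2}\Omega^\infty\widetilde{C}\bigl(\Omega_0^\infty\KK(A[\mathbf{t}^\pm])\bigr)\simeq\Omega^{n-2}\Omega^\infty\widetilde{C}(BG_\infty(A))\to F_\infty(A).
\end{align*}
The equality in the first line is where $n\geq3$ is used, and the equivalence in the second is part 1 of Theorem \ref{facts}. By Lemma \ref{torus}, the composite sends one of the elements $\pm2^n\{u\}\in K_1(k)$ to $\theta_\infty$. Hence $\theta_\infty$ is extendable by Lemma \ref{Kextends}.

An element of $\pi_0F_\infty(Y)$, and an equality in $\pi_0F_\infty(Z)$, both come from a finite stage. So there is an $N_0$, independent of $c$, such that $\theta_N$ is extendable for all $N\geq N_0$.

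Let $N\geq N_0$. By adjunction $c$ gives a natural map of complexes
\[ \widetilde{C}(BG_N(A))\to R\Gamma_{\mathrm{et}}(\Spec A,\Gm)[n+1], \]
and hence a pointed map $F_N\to B^3\Gm$. It sends $\theta_N$ to $c_*\theta(u)=u^d$. Thus $u^d$ is extendable, and so is torsion by Lemma \ref{Hdoesnot}. Since $u$ has infinite order, $d=0$. \qed

\end{document}
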